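\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tO}{\tilde{O}}

\title{Undirected 3-Fault Replacement Paths\\ by Reduction to Vertex Failures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The 3-fault replacement path (3FRP) problem asks how far apart two fixed vertices of a weighted graph are after the loss of any three edges. For undirected graphs with real weights it has a deterministic $\tO(n^3)$-time algorithm [Chi, Duan, Wang, Xie 2024]. A much simpler algorithm was found recently [Harada and Terao 2026]. It runs a divide-and-conquer version of Floyd--Warshall on a structure called the sparsified shortcut graph.

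We give a proof of the $\tO(n^3)$ bound that needs no such structure. We show that three edge failures reduce to three \emph{vertex} failures in polylogarithmically many graphs, each with $O(n)$ vertices. For vertex failures, the recursion of Harada and Terao can be run on ordinary distance matrices with the textbook update rule. The proof is self-contained and does not assume that shortest paths are unique.
\end{abstract}

\section{Introduction}

A shortest route through a network is of no use once one of its links breaks, so it is natural to compute the alternatives in advance. Fix a weighted graph $G=(V,E)$ with $n$ vertices and $m$ edges, and two vertices $s,t$. The \emph{$f$-fault replacement path} ($f$FRP) problem~\cite{VWX22} asks for the $s$-$t$ distance in $G-F$ for all sets $F$ of at most $f$ edges. A further failure matters only if it hits the current shortest path. Hence $O(n^f)$ distances determine all the others, and the aim is to come close to this number in running time. For real weights, the main results are the following.

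\begin{itemize}
\item Undirected 1FRP takes $\tO(m)$ time~\cite{NPW01}, where $\tO(\cdot)$ suppresses powers of $\log n$.
\item Vassilevska Williams, Woldeghebriel and Xu~\cite{VWX22} solved directed 2FRP in $\tO(n^3)$ time.
\item Chi, Duan, Wang and Xie~\cite{CDWX24} solved undirected 3FRP in $\tO(n^3)$ time. They build an incremental distance sensitivity oracle, and use three different algorithms according to how many failed edges lie on the original shortest path.
\item Harada and Terao~\cite{HT26} solved directed 3FRP in $O(n^3\log n)$ time by a far shorter argument. It also yields the undirected result,\footnote{An undirected failure removes two arcs, so one more step is needed. Take the largest distance over the eight ways of deleting one arc of each failed edge. This is correct because keeping the arc that points to the endpoint nearer to $s$ in $G-F$ changes no distance from $s$.} and it is the simplest earlier proof that we know.
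\end{itemize}

We give a simpler proof of the main theorem of~\cite{CDWX24}.

\begin{theorem}\label{thm:main}
There is a deterministic $\tO(n^3)$-time algorithm for 3FRP in undirected graphs with nonnegative real weights.
\end{theorem}

The output is the one required in~\cite{CDWX24}. It begins with a shortest $s$-$t$ path. For each edge $d_1$ of that path it contains a shortest path avoiding $d_1$. For each edge $d_2$ of the latter it contains a shortest path avoiding $d_1,d_2$. For each edge $d_3$ of this last path it contains the distance avoiding $d_1,d_2,d_3$.

The new step is a reduction from edge failures to vertex failures (Lemma~\ref{lem:reduction}). We write down $\tO(1)$ graphs $H_I$ with $O(n)$ vertices each, and maps $p_I$ from the edges of $G$ to the vertices of $H_I$, such that
\[
\dist_{G-F}(s,t)=\min_I\ \dist_{H_I-p_I(F)}(s,t)\qquad\text{whenever } |F|\le 3 .
\]

To handle vertex failures we use the recursion of Harada and Terao~\cite{HT26}, which repeatedly halves three sets of vertices and eliminates the discarded vertices by Floyd--Warshall steps. That recursion is theirs. What the reduction removes is the machinery with which they carry edge failures through it. They index paths by their first edges, make those edges the vertices of a \emph{shortcut graph}, and keep for each pair of vertices a list of the four best paths with distinct first edges. They must then prove that the shortcut graph preserves distances under failures, that truncating the lists does no harm, and that truncated lists can be merged correctly when a vertex is eliminated. A query runs Bellman--Ford in a small shortcut graph.

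None of these objects or lemmas appears below. Each pair of vertices holds one distance, the recursion knows nothing about failed edges, and a query is a minimum of table entries. The price is in logarithmic factors. The self-contained version takes $O(n^3\log^7 n)$ time, and a standard hash family lowers this to $O(n^3\log^2 n)$, so the algorithm of~\cite{HT26} remains the faster one.

\paragraph{Other related work.}
Our reduction uses the color-coding idea of Alon, Yuster and Zwick~\cite{AYZ95}. Weimann and Yuster~\cite{WY13} used random subgraphs to separate the failed edges from a replacement path, and Karthik and Parter~\cite{KP21} derandomized their method by hashing. These constructions protect the whole path, and need roughly $L^f$ subgraphs for paths of $L$ edges. We need to protect only six edges, however long the path is. Telling two objects apart by one bit of their names is a standard device, but we have not seen the resulting reduction elsewhere. For fewer failures, Bernstein and Karger~\cite{BK09} built an all-pairs oracle for one failure in $\tO(mn)$ time, and Nogler and Vassilevska Williams~\cite{NV26} reduced undirected 2FRP to single-source replacement paths.

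\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and recalls the Floyd--Warshall step, and Section~\ref{sec:overview} explains the idea. Section~\ref{sec:vertices} treats vertex failures. Section~\ref{sec:edges} gives the reduction and proves Theorem~\ref{thm:main}. Section~\ref{sec:ext} contains extensions that the proof does not use.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and Assumptions}

Graphs are simple and undirected, and $s\ne t$. Weights are nonnegative reals, as usual for undirected graphs, where a negative edge could be traversed back and forth. The algorithm only adds and compares them.

A \emph{walk} may repeat vertices and a \emph{path} may not. The \emph{inner} vertices of a walk are those in positions other than the first and the last. Erasing the closed subwalks of a walk leaves a path with the same ends that is no longer. We write $\dist_H(x,y)$ for the distance in $H$, which is $\infty$ if there is no path, and $H-X$ for $H$ with a set $X$ of edges or vertices deleted.

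\subsection{The Floyd--Warshall Step}

Let $H$ be a graph and $U\subseteq V(H)$. For $x,y\in U$, define
\[
D_U(x,y)=\text{the least length of an $x$-$y$ path in $H$ with no inner vertex in $U$.}
\]
Allowing walks gives the same value. The matrix $D_{V(H)}$ is the weight matrix of $H$, with $0$ on the diagonal and $\infty$ for missing edges. Whenever we store a matrix $D_U$, each finite off-diagonal entry also points to a record of a path attaining it. A record is either an edge or a pair of pointers to earlier records, so the path can be listed in $O(1)$ time per edge.

\begin{lemma}[\cite{Flo62,War62}]\label{lem:fw}
If $W\subseteq U$, then $D_W$ can be computed from $D_U$ in $O(|U|^3)$ time.
\end{lemma}

\begin{proof}
It suffices to remove one vertex $z$ from $U$ in $O(|U|^2)$ time. For $x,y\in U\setminus\{z\}$,
\[
D_{U\setminus\{z\}}(x,y)=\min\{D_U(x,y),\ D_U(x,z)+D_U(z,y)\}.
\]
Indeed, a path counted on the left either misses $z$ or is cut by $z$ into two paths with no inner vertex in $U$. Conversely, each finite term on the right is the length of a walk with no inner vertex in $U\setminus\{z\}$.

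We keep the old record unless the second term is strictly smaller, in which case we join the two records. The result is a path. If the two pieces shared a vertex other than $z$, switching pieces there would give an $x$-$y$ walk with no inner vertex in $U$ that is shorter than $D_U(x,y)$.
\end{proof}

\section{Technical Overview}\label{sec:overview}

\paragraph{Vertex failures.}
The $s$-$t$ distance avoiding three vertices $a,b,c$ is an entry of $D_{\{s,t,a,b,c\}}$. We approach the set $\{s,t,a,b,c\}$ from the whole vertex set by revealing $a,b,c$ one bit at a time. Each round multiplies the number of matrices by eight and halves their dimension. Since Lemma~\ref{lem:fw} has cubic cost, every round takes cubic time in total.

\paragraph{Edge failures.}
Subdividing every edge would turn edge failures into vertex failures, but could create $\Theta(n^2)$ vertices. Instead we color the edges with a constant number of colors, assign each edge to one of its endpoints, and let edges with the same color and the same assigned endpoint share one subdivision vertex. Deleting that vertex destroys some healthy edges along with the failed one. This is harmless unless the replacement path uses one of them. A path has at most two edges at any vertex, so only six of its edges are at risk, and a small fixed family of colorings always contains one that spares them all.

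\section{Three Failed Vertices}\label{sec:vertices}

This section is the recursion of~\cite{HT26}, applied to plain matrices.

\begin{theorem}\label{thm:vertices}
Let $H$ be a graph with $N$ vertices, including $s$ and $t$. In $O(N^3\log N)$ time we can tabulate $\dist_{H-\{a,b,c\}}(s,t)$ for all $a,b,c\in V(H)\setminus\{s,t\}$, not necessarily distinct. Each finite entry comes with a record of a shortest path.
\end{theorem}

\begin{proof}
Number the vertices $0,\dots,N-1$ and let $k=\lceil\log_2 N\rceil$. For $0\le i\le k$ and integers $a,b,c$, put
\[
U_i(a,b,c)=\{s,t\}\cup\{v\in V(H): v\equiv a,\ b \text{ or } c \pmod{2^i}\}.
\]
This set has at most $3\cdot2^{k-i}+2$ elements. It depends only on $a,b,c$ modulo $2^i$, so the sets of level $i$ are indexed by $8^i$ triples of residues.

We compute the matrices $D_U$ of all these sets, level by level. The only set of level $0$ is $V(H)$, whose matrix is given. For $i\ge1$ we have $U_i(a,b,c)\subseteq U_{i-1}(a,b,c)$, so Lemma~\ref{lem:fw} produces each matrix of level $i$ from one of level $i-1$ in $O(8^{k-i})$ time. Each of the $k$ levels therefore costs $8^i\cdot O(8^{k-i})=O(N^3)$.

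For vertices $a,b,c\notin\{s,t\}$ we have $U_k(a,b,c)=\{s,t,a,b,c\}$. An $s$-$t$ path has no inner vertex in this set exactly when it avoids $a,b,c$. So the required distance is $D_{U_k(a,b,c)}(s,t)$.
\end{proof}

\section{Three Failed Edges}\label{sec:edges}

\subsection{The Graphs $H_I$}

Give the edges of $G$ distinct binary names of length $\ell=\lceil 2\log_2 n\rceil$. For each edge, choose either endpoint and call it the \emph{owner} of the edge. For a sequence $I\in\{1,\dots,\ell\}^6$ of six positions, the \emph{color} $e[I]\in\{0,1\}^6$ of an edge $e$ consists of the bits of its name in those positions. We obtain $H_I$ from $G$ in two steps.

\begin{itemize}
\item For each $u\in V$ and each color $\beta\in\{0,1\}^6$, add a vertex $(u,\beta)$, called a \emph{port} of $u$, and join it to $u$ by an edge of weight $0$.
\item Replace each edge $e=\{u,v\}$ of $G$, where $u$ is the owner, by an edge of the same weight between $v$ and the port $p_I(e)=(u,e[I])$.
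\end{itemize}

There are $\ell^6$ graphs $H_I$, each with $65n$ vertices. The figure shows four edges owned by $u$. Deleting the port of the failed edge $d$ also destroys a healthy edge, but spares the two bold edges of the replacement path.

\begin{center}
\begin{tikzpicture}[dot/.style={circle,fill,inner sep=1.5pt},
                    port/.style={draw,fill=white,inner sep=2.5pt},
                    font=\footnotesize]
\node[dot,label=left:$u$] (u) at (0,0) {};
\node[dot] (a1) at (2.2,1.2) {};
\node[dot] (a2) at (2.2,0.4) {};
\node[dot] (a3) at (2.2,-0.4) {};
\node[dot] (a4) at (2.2,-1.2) {};
\draw[dashed] (u) -- node[above] {$d$} (a1);
\draw (u) -- (a2);
\draw[very thick] (a3) -- (u) -- (a4);
\node at (1.1,-1.7) {$G$};

\node[dot,label=left:$u$] (w) at (5,0) {};
\node[port,label=above:{$p_I(d)$}] (p) at (6.3,0.8) {};
\node[port] (q) at (6.3,-0.8) {};
\node[dot] (b1) at (8.5,1.2) {};
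\node[dot] (b2) at (8.5,0.4) {};
\node[dot] (b3) at (8.5,-0.4) {};
\node[dot] (b4) at (8.5,-1.2) {};
\draw (w) -- node[above] {$0$} (p);
\draw (w) -- node[below] {$0$} (q);
\draw[dashed] (p) -- node[above] {$d$} (b1);
\draw (p) -- (b2);
\draw[very thick] (b3) -- (q) -- (b4);
\node at (6.75,-1.7) {$H_I$};
\end{tikzpicture}
\end{center}

\begin{lemma}\label{lem:reduction}
Let $F\subseteq E$ with $|F|\le3$, and write $p_I(F)=\{p_I(d):d\in F\}$. Then
\[
\dist_{G-F}(s,t)=\min_{I\in\{1,\dots,\ell\}^6}\dist_{H_I-p_I(F)}(s,t).
\]
\end{lemma}

\begin{proof}
Take any $I$ and any $s$-$t$ path in $H_I-p_I(F)$. Contracting every port $(u,\beta)$ into $u$ turns it into an $s$-$t$ walk in $G$ of the same length. This walk uses no $d\in F$, because the edge replacing $d$ ends at the deleted vertex $p_I(d)$. So the left side is at most the right side.

For the converse, we may assume that $G-F$ has a shortest $s$-$t$ path $P$. Call a pair of edges $d\in F$ and $e\in P$ a \emph{conflict} if they have the same owner. The path $P$ has at most two edges at the owner of each $d$, so there are at most six conflicts. The two edges of a conflict are distinct, since $P$ avoids $F$, so their names differ in some position. Choose $I$ to contain one such position for every conflict. Then any $d\in F$ and $e\in P$ differ in owner or in color, that is, $p_I(d)\ne p_I(e)$.

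Now follow $P$ in $H_I$, crossing each of its edges $e$ by way of the port $p_I(e)$. This is an $s$-$t$ walk of the same length as $P$, and it visits no port in $p_I(F)$.
\end{proof}

\subsection{The Algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:vertices} to each of the $\ell^6$ graphs $H_I$. This takes $O(n^3\log^7n)$ time.

Given any set $F$ of one, two or three edges, look up $\dist_{H_I-p_I(F)}(s,t)$ for every $I$. These values are in the tables, because $p_I(F)$ consists of one to three vertices other than $s$ and $t$. By Lemma~\ref{lem:reduction} their minimum is $\dist_{G-F}(s,t)$, so a distance costs $O(\log^6n)$ time. If it is finite and we also want a path, we list the path recorded with the minimum, contract the ports, and erase closed subwalks. The recorded path has fewer than $65n$ edges, so this gives a shortest $s$-$t$ path of $G-F$ in $O(n)$ further time.

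Finally, find a shortest $s$-$t$ path of $G$ by Dijkstra's algorithm, and enumerate $d_1,d_2,d_3$ along the successive paths as described after Theorem~\ref{thm:main}. A branch ends early if $s$ and $t$ become disconnected. We request $O(n^2)$ paths and $O(n^3)$ distances, which takes $O(n^3\log^6n)$ time. Every step is deterministic.
\end{proof}

\section{Single Source, More Failures and Fewer Logarithms}\label{sec:ext}

\paragraph{Single source.}
The $\tO(n^3)$ bound of~\cite{CDWX24} for two failures and all targets has the same proof. Omit $t$ from the sets $U_i(a,b,c)$. For ports $a,b$ and a vertex $c\in V$, the last level then contains $D_{\{s,a,b,c\}}(s,c)=\dist_{H_I-\{a,b\}}(s,c)$. The graphs $H_I$ do not depend on the target, so Lemma~\ref{lem:reduction} applies with $c$ in place of $t$.

\paragraph{More failures.}
For a constant $f\ge3$, use $f$-tuples in Theorem~\ref{thm:vertices}. Level $i$ then costs $2^{fi}\cdot O(8^{k-i})=O(N^f)$. In Lemma~\ref{lem:reduction} there are at most $2f$ conflicts, so we use $2f$ positions and $4^f$ ports per vertex. This solves $f$FRP in $\tO(n^f)$ time.

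\paragraph{Fewer logarithms.}
Lemma~\ref{lem:reduction} needs only a coloring that separates the two edges of every conflict, and the conflicts involve at most nine edges. For every fixed $r$, Naor, Schulman and Srinivasan~\cite{NSS95} construct, deterministically and in $O(m\log m)$ time, a family of $O(\log m)$ maps from an $m$-element set to $\{1,\dots,r\}$ such that every set of at most $r$ elements is mapped injectively by one of them. Take $r=9$ and use these maps as the colorings. We get $O(\log n)$ graphs with $10n$ vertices each, and the running time in Theorem~\ref{thm:main} becomes $O(n^3\log^2n)$.

\end{document}
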